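# Neck-pinching of ℂP¹-structures via Fourier coefficients on the neck

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Baba's description of paths of ℂP¹-structures that have convergent holonomy and are pinched along a loop. The proof uses one WKB estimate, one degree count, and two Fourier coefficients on the neck. One clause of the original statement is false: parabolic limit holonomy does not force horodisc cusps. We give a counterexample and prove the theorem with this clause corrected.

## 1. Results

Let $S$ be a closed oriented surface of genus at least two, with universal cover $\phi:\tilde S\to S$. Let $C_t=(X_t,q_t)$, $t\ge0$, be a continuous path of marked $\mathbb{CP}^1$-structures, where $q_t$ is the Schwarzian relative to the Fuchsian uniformization of $X_t$. **We assume throughout that the holonomy converges in the $\mathrm{PSL}_2\mathbb C$-character variety.**

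Fix any continuous family of developing pairs $(f_t,\rho_t)$ with $\rho_t\to\rho_\infty$. Such a family exists. Indeed, the character variety is homeomorphic to the quotient of its Kempf–Ness set by $\mathrm{PSU}(2)$ [S], and paths lift through quotients by compact Lie groups [Br, II.6.2] (cf. [LR]).

We say that $X_t$ is *pinched along a multiloop* $M$ if it accumulates on a compact subset of the stratum of augmented Teichmüller space where exactly $M$ is pinched. The *residue* of a quadratic differential $q$ at a puncture is $\pm\oint\sqrt q$.

Let $\Pi_t:\tilde X_t\to\mathbb H^3$ be Thurston's pleated surface composed with the collapsing map, as in [B, Theorems 10.5 and 13.1]. A *marking* is a homeomorphism $S\to X_t$ in the given isotopy class. It turns $f_t$ and $\Pi_t$ into maps on $\tilde S$. Convergence of such maps means locally uniform convergence in the closed ball $\overline{\mathbb H^3}$, so limits are continuous and $\rho_\infty$-equivariant.

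For a loop $m$, let $N$ be an open annular neighbourhood, and let $\tilde m\subset\tilde N$ be the lifts preserved by $m\in\pi_1S$. The *axis* of a nontrivial Möbius map is the convex hull of its fixed points.

**Theorem 1.** *Let $X_t$ be pinched along a multiloop. Every sequence $t_i\to\infty$ has a subsequence along which $(X_t,q_t)$ converges to a nodal surface with a quadratic differential having at most double poles at the nodes, with matching residues. The injectivity radii of the flat metrics $|q_t|$ are uniformly bounded above.*

**Theorem 2.** *Let $X_t$ be pinched along a loop $m$. Then $\rho_\infty(m)$ is parabolic or the identity, and $\rho_t(m)\ne I$ for large $t$. There is an integer $n\ge0$ such that all limits of $q_t$ have residue $\pm\sqrt2\pi n$.*

**(a)** *If $n=0$, then $\rho_\infty(m)$ is parabolic and $(X_t,q_t)$ converges. The limit has at most simple poles, and its cusps are horodisc quotients. Moreover:*

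- *For a suitable path of markings, $f_t$ converges. There is a finite union $M'$ of parallel copies of $m$ such that the limit is a local homeomorphism off $\phi^{-1}(M')$ and sends each component of $\phi^{-1}(M')$ to its parabolic fixed point.*
- *For a suitable path of markings, $\Pi_t$ converges. The limit sends $\phi^{-1}(m)$ to $\mathbb{CP}^1$, and on each complementary piece it is the pleated surface of the limit structure.*

**(b)** *If $n\ge1$, every sequence $t_i\to\infty$ has a subsequence along which the axis of $\rho_t(m)$ converges to a geodesic or ideal point $\mathcal A$, and:*

- *For suitable markings, $f_t$ converges on $\tilde S\setminus\phi^{-1}(N)$. The limit sends the two boundary lines of $\tilde N$ onto the ideal points of $\mathcal A$.*
- *For suitable markings, $\Pi_t$ converges on $\tilde S$. The limit sends $\tilde m$ to $\mathcal A$ if $\mathcal A$ is a point, and $\tilde N$ onto $\mathcal A$ otherwise. On each complementary piece it is either the pleated surface of the limit structure or a constant in $\mathbb{CP}^1$.*

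**(c)** *Suppose that $\rho_\infty(m)$ is parabolic and $\rho_\infty$ is irreducible on each component of $S\setminus m$. Then, whatever $n$ is, $(X_t,q_t)$ converges and the assertion about $\Pi_t$ in (a) holds.*

**Theorem 3.** *In genus four there are such paths with $n=3$ and $\rho_\infty(m)$ parabolic.*

### Previous work and what is new

Kapovich [K] asked how a divergent path with convergent holonomy behaves. In the pinching case the best known result is Baba's [B, Theorems 1–4]; we use the arXiv numbering. His proof, the only one I know, uses Epstein surfaces, measured laminations, a holonomy theorem for framed representations, and a case analysis of elementary groups. The proof below replaces these by linear ODE arguments and uses no result of [B].

Baba's Theorems 1 and 4, and his assertion $\operatorname{tr}\rho_\infty(m)=\pm2$, follow exactly as stated. The conclusions of his Theorems 2 and 3 are (a) and (b), with two qualifications.

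1. He identifies case (a) with "$\rho_\infty(m)$ is parabolic" and case (b) with "$\rho_\infty(m)=I$". **This identification is false**, by Theorem 3. The correct dividing line is $n=0$ versus $n\ge1$. His identity case is contained in (b).
2. When $\mathcal A$ is a geodesic, both circles of $\partial N$ necessarily map to $\mathbb{CP}^1$. Here (b) follows his detailed Theorem 8.3(2) rather than the summary in his introduction.

Several ideas have precedents. Lemma 1 is the classical Liouville–Green estimate, and it replaces the estimates of Dumas [D]. The use of continuity in $t$ in §2, and the plan of gluing with a large twist in §8, come from [B]. Lemma 2 adapts the classical degree proof that projective holonomy is irreducible. Lemma 3 uses the local rigidity argument of Hejhal and Luo (see [L]).

## 2. Compactness

For a pinched loop $m$, identify $\tilde X_t$ with the strip $0<\operatorname{Re}w<L_t$ so that $m$ acts by $w\mapsto w+2\pi i$. Then $L_t\to\infty$. Put
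$$d(w)=\min(\operatorname{Re}w,\ L_t-\operatorname{Re}w).$$

We use the standard picture of pinching [Be]. For large $t$, the regions $d>4$ project to disjoint annuli, the *necks*. Along subsequences, the Fuchsian representation of each component of $S\setminus M$ converges, after conjugation, to that of a finite-area surface. The complement of the necks converges to compact cores of these surfaces. At each end of a neck, $e^{-w}$ converges to a coordinate at a puncture, with $w$ measured from that end.

If $h$ is holomorphic and $2\pi i$-periodic, its mean $\langle h\rangle$ over a vertical period does not depend on the position. Its Laurent expansion gives
$$|h(w)-\langle h\rangle|\le Ce^{-d(w)}\max_{d=4}|h|\qquad(d(w)\ge4).\tag{1}$$

**Lemma 1.** *Let $(X,q)$ have holonomy $\rho$, and let $z$ be a uniformizing coordinate. Let $\gamma$ be a closed curve along which $d\zeta=\sqrt{-q/2}$ is single-valued and nonzero, and $\operatorname{Re}\zeta$ is monotone. Put $Z=\int_\gamma d\zeta$ and $\delta=\frac12\int_\gamma|\{z,\zeta\}|\,|d\zeta|$, where braces denote the Schwarzian. Then, for one choice of sign,*
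$$|\pm\operatorname{tr}\rho(\gamma)-2\cosh Z|\le2(e^\delta-1)e^{|\operatorname{Re}Z|}.$$

*Proof.* The developing map is a ratio of solutions of $u_{\zeta\zeta}=(1-\frac12\{z,\zeta\})u$. For $u_{\zeta\zeta}=u$, the transport matrix of $(u,u_\zeta)$ over an increment $\Delta\zeta$ has trace $2\cosh\Delta\zeta$ and norm $e^{|\operatorname{Re}\Delta\zeta|}$. By monotonicity, these norms multiply along $\gamma$ to $e^{|\operatorname{Re}Z|}$. So the $k$th term of the variation-of-constants series has norm at most $e^{|\operatorname{Re}Z|}\delta^k/k!$. ∎

*Proof of Theorem 1.* Let $\nu(t)$ be the maximum hyperbolic norm of $q_t$ outside the necks. For each loop $m$ of $M$ put $c_m(t)=\langle q_t/dw^2\rangle$, and let $c=\max_m|c_m|$. On a neck,
$$q_t=\big(c_m+O(\nu e^{-d(w)})\big)dw^2,\qquad c_m=O(\nu).\tag{2}$$

*Step 1: $\nu=O(1+c)$.* Otherwise $\nu\to\infty$ and $c/\nu\to0$ along a sequence. A subsequence of $q_t/\nu$ converges to a differential $\varphi$ that is nonzero on some limit component. By (2), $\varphi$ has at most simple poles, so it has finite area.

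Consider the horizontal flow of $\omega=\sqrt{-\varphi/2}$ on the orientation double cover. It preserves area, and only finitely many trajectories end at zeros or punctures. By Poincaré recurrence, some trajectory returns arbitrarily close to its start. Closing it up in a flat chart gives a closed curve $\gamma$ with $\operatorname{Re}\omega(\dot\gamma)>0$.

On $X_t$ there are nearby curves, in one fixed homotopy class, to which Lemma 1 applies with $|\operatorname{Re}Z|\asymp\sqrt\nu$ and $\delta=O(\nu^{-1/2})$. Thus $\operatorname{tr}\rho_t(\gamma)\to\infty$, a contradiction.

*Step 2: $c$ is bounded.* Suppose not. For large $K$, let $b$ be the first time at which $c=4K$. Choose $m$ with $|c_m(b)|=4K$, and let $a<b$ be the last earlier time at which $|c_m|=K$. Then $a\to\infty$ as $K\to\infty$.

For $t\in[a,b]$, Step 1 and (2) give $q_t=c_m(1+o(1))dw^2$ near the middle of the neck. So $m$ is represented there by a curve that is straight in the coordinate $\zeta$. Its period $Z(t)$ is continuous, and
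$$Z^2=2\pi^2c_m(1+o(1)),\qquad\delta=O(K^{-1/2}).$$
Lemma 1 shows first that $\operatorname{Re}Z$ is bounded, and then that $4\cosh^2Z=\operatorname{tr}^2\rho_\infty(m)+o(1)$ uniformly on $[a,b]$. Hence $Z(t)$ stays within $o(1)$ of a discrete set $\pm Z_0+\pi i\mathbb Z$. This contradicts $|Z(b)|-|Z(a)|\to\infty$.

So $\nu$ is bounded, and Montel's theorem with (2) gives the asserted limits. Every point of $X_t$ lies on an essential loop of bounded $|q_t|$-length, either a circle in a neck or a loop in a core. This bounds the injectivity radii. ∎

## 3. The limit on one side

From now on $M=m$. We pass to subsequences freely. A conclusion that does not depend on the subsequence holds along the whole path.

Let $\Gamma,\Gamma'$ be the stabilizers of the pieces of $\tilde S\setminus\phi^{-1}(m)$ to the left and right of $\tilde m$. Fix a nonperipheral element of each. Normalize $w$ so that their attracting fixed points on the boundary of the strip are $0$ and $\Lambda_t$. Then $\Lambda_t$ is continuous and $\operatorname{Re}\Lambda_t=L_t$.

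The action of $\Gamma$ subconverges to a lattice action on $H=\{\operatorname{Re}w>0\}$. Everything in this section applies equally to $\Gamma'$ in the coordinate $w'=\Lambda_t-w$.

Write $f_t=[u_t]$, where $u_t=(f_t,1)^T/\sqrt{f_t'}$. Then
$$u_t''=Q_tu_t,\qquad Q_t=-\frac{q_t}{2\,dw^2}-\frac{\pi^2}{4L_t^2}.$$
By §2, $Q_t$ subconverges on $H$ to $\theta^2/4+O(e^{-w})$, where $\theta^2=-2\lim c_m$ and $\operatorname{Re}\theta\ge0$. Normalizing initial conditions gives $G_t\in\mathrm{SL}_2\mathbb C$ with $G_t^{-1}u_t\to U$. By Frobenius' method we may arrange that
$$U=\begin{pmatrix}e^{\theta w/2}h_1+\lambda we^{-\theta w/2}h_2\\ e^{-\theta w/2}h_2\end{pmatrix},\qquad F:=[U]=e^{\theta w}h+\lambda w.\tag{3}$$
Here $h_1,h_2,h$ are holomorphic functions of $x=e^{-w}$ near $x=0$, nonzero at $0$. Also $\lambda=0$ if $\theta\notin\mathbb Z$, and $\lambda\ne0$ if $\theta=0$.

Thus $\operatorname{tr}^2\rho_\infty(m)=4\cos^2\pi\theta$. The bounded continuous function $c_m$ therefore has a discrete cluster set, so it converges. Hence $\theta$ can be taken independent of the subsequence. The limit residue is $\pm\sqrt2\pi\theta$.

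The map $F$ develops the limit component, with holonomy $\sigma=\lim G_t^{-1}\rho_tG_t|_\Gamma$.

**Lemma 2.** *If $\sigma(\Gamma)$ fixes $\xi\in\mathbb{CP}^1$, then $\theta$ is a positive integer, $\xi\neq\infty$, and $F^{-1}(\xi)/\Gamma$ is finite.*

*Proof.* The component has genus $g\ge1$ and $k\in\{1,2\}$ punctures, each with exponent $\theta$. Apply to $U$ a nonzero linear form vanishing on the line $\xi$, and call the result $u$. The form $u^{-2}dw$ is the differential of a developing map with affine holonomy, so $\Gamma$ multiplies it by constants. It has no zeros, and it has double poles along $F^{-1}(\xi)$.

At each puncture, $u$ is an eigenvector of the monodromy. By (3), $u=e^{\pm\theta w/2}\cdot(\text{unit})$, with the minus sign at our cusp if $\xi=\infty$. So the form is $x^{\pm\theta-1}(\text{unit})\,dx$ there. In particular, its number $r$ of double poles is finite.

Divide the form by a meromorphic 1-form and apply the residue theorem to the logarithmic derivative. This shows that its orders sum to $2g-2$, that is,
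$$\sum_{\text{punctures}}\pm\theta=2g-2+k+2r>0.$$
For $k=1$ or $2$, this forces all signs to be $+$ and $\theta$ to be a positive integer. ∎

We may assume that either $G_t$ converges, or $G_t/\|G_t\|\to A$ with $A$ of rank one. In the second case we say that the side *collapses*. Then $\rho_\infty(\gamma)A=\pm A\sigma(\gamma)$ for $\gamma\in\Gamma$. So $\rho_\infty(\Gamma)$ fixes $\operatorname{im}A$, and $\sigma(\Gamma)$ fixes $\xi=\ker A$. By Lemma 2, $\xi\ne\infty=[e_1]$. In both cases, therefore,
$$\|G_te_1\|\asymp\|G_t\|.\tag{4}$$
Put $p=\lim G_t(\infty)$. If the side collapses, then $G_t\to p$ locally uniformly on $\overline{\mathbb H^3}\setminus\{\xi\}$. Define $p'$ in the same way on the other side.

**Lemma 3.** *Suppose that $\theta$ is not a positive integer, or that the hypotheses of Theorem 2(c) hold. Then no side collapses and $\rho_\infty(m)\ne I$. Along the whole path, $u_t$ and the action of $\Gamma$ converge on $H$, and likewise on the other side.*

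*Proof.* The first assertion follows from the preceding paragraph, Lemma 2 and (3). So the pairs (action of $\Gamma$, $f_t$) have a compact connected cluster set, all of whose members have holonomy $\rho_\infty|_\Gamma$. It suffices to show that this set is discrete.

Let $F_j\to F$ in it. We solve $F\circ\psi_j=F_j$ with $\psi_j$ close to the identity. On compact sets this is the inverse function theorem.

At a cusp, use the cusp coordinate of each surface and put $F$ in the form (3). For fixed $\theta$, Frobenius solutions depend continuously on the equation. So $F_j$ also has the form (3), up to a Möbius map close to $I$. That map fixes the fixed points of the common nontrivial peripheral holonomy, so it can be absorbed. Thus $F_j=e^{\theta w}h^{(j)}+\lambda w$, with $h^{(j)}\to h$ uniformly near $x=0$. On some half-plane $\operatorname{Re}w\ge R$, it follows that $(F_j-F)/F'\to0$ uniformly, while $F''/F'$ is bounded. Rouché's theorem gives $\psi_j$ there too.

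By local uniqueness, for large $j$ these solutions descend to a proper local biholomorphism between the two punctured surfaces, compatible with the markings. It is therefore an isomorphism. Its lift to $H$ commutes with $w\mapsto w+2\pi i$ and fixes $0$, so it is the identity. Hence the two pairs coincide. ∎

## 4. The exponent is an integer

Write $u_t(w+2\pi i)=P_tu_t(w)$. The matrices $P_t$ lift $\rho_t(m)$ continuously, so they converge.

Suppose that $\theta\notin\mathbb Z$. Then $P_t$ has a simple eigenvalue $e^{\pi i\theta_t}$, with $\theta_t$ continuous and tending to $\theta$. Choose corresponding left eigenvectors $\ell_t$ with a nonzero limit. The function $e^{-\theta_tw/2}\ell_tu_t$ is periodic. By Lemma 3 and (3), its mean has a nonzero limit. At the other end of the neck, the same is true of
$$e^{\theta_tw'/2}\ell_tu_t=e^{\theta_t\Lambda_t/2}\cdot e^{-\theta_tw/2}\ell_tu_t.$$
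So $e^{\theta_t\Lambda_t/2}$ converges in $\mathbb C^*$, and by continuity $\theta_t\Lambda_t$ converges. This is impossible, since $\theta\ne0$ and $\Lambda_t\to\infty$.

Hence **$\theta=n$ is a nonnegative integer**, and $\operatorname{tr}^2\rho_\infty(m)=4$.

## 5. Inside the neck

We often omit the subscript $t$. Using the principal logarithm, put
$$W=\frac1{2\pi i}\log\big((-1)^nP\big),\qquad v_\pm=\big\langle e^{\mp nw/2}e^{-wW}u(w)\big\rangle.$$
The functions being averaged are periodic. The matrix $W$ is traceless, with eigenvalues $\pm\mu\to0$, and it converges to a nilpotent matrix $W_\infty$.

These definitions commute with linear changes of $u$ and with locally uniform limits. For the solution $U$ in (3) they give
$$W=\begin{pmatrix}0&\lambda\\0&0\end{pmatrix},\qquad e^{-wW}U=\begin{pmatrix}e^{nw/2}h_1\\e^{-nw/2}h_2\end{pmatrix}.\tag{5}$$
Call points $w_t$ *deep* if $d(w_t)\to\infty$. At deep points, $Q_t(w_t+\cdot)\to n^2/4$ locally uniformly on $\mathbb C$.

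### The case $n=0$

By Lemma 3, $(X_t,q_t)$ converges and $\rho_\infty(m)$ is parabolic, with fixed point $p=p'$. The poles are at most simple, by (2). By (3), $e^{-F/\lambda}$ is a coordinate at the puncture, so the cusps are horodisc quotients.

**Lemma 4.** *There is an integer $k\ge1$ such that:*

1. *for $0<j<k$, $f_t(j\Lambda/k+\cdot)$ converges to a Möbius bijection $\mathbb C\to\mathbb{CP}^1\setminus\{p\}$;*
2. *$f_t(w_t)\to p$ whenever $\operatorname{dist}(\operatorname{Re}w_t,\frac Lk\mathbb Z)\to\infty$.*

*Proof.* Put $v=v_\pm$. By Lemma 3 and (5), $v\to v_\infty$ with $W_\infty v_\infty\ne0$. At the other end the corresponding mean is $e^{\Lambda W}v$, which therefore converges too. So $e^{\Lambda W}$ converges on the basis $v,Wv$, hence in $\mathrm{SL}_2\mathbb C$. Thus $e^{-wW}u$ is bounded at both ends of the neck, and (1) gives
$$u(w)=e^{wW}\big(v+O(e^{-d(w)})\big),\qquad e^{wW}=\cosh(\mu w)I+\frac{\sinh\mu w}{\mu}W.\tag{6}$$

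The limit of $e^{\Lambda W}$ commutes with $W_\infty\neq0$, so $\cosh\mu\Lambda\to\pm1$. By continuity, and for a suitable sign of $\mu$, we get $\mu\Lambda\to\pi ik$ with $k\ge0$ an integer. Since $\sinh(\mu\Lambda)/\mu$ converges and $\Lambda\to\infty$, we have $k\ne0$. The same convergence shows that $z_t=\Lambda/k-\pi i/\mu$ converges. Hence $e^{\Lambda W/k}=-e^{z_tW}$ converges, and (6) gives the first assertion.

For the second, put $s_t=\sinh(\mu w_t)/\mu$. Then $|s_t|\ge\frac2\pi\operatorname{dist}(w_t,\frac{\pi i}\mu\mathbb Z)\to\infty$, while $\cosh^2\mu w_t=1+\mu^2s_t^2$. So $e^{w_tW}/s_t\to W_\infty$, and $f_t(w_t)\to[W_\infty v_\infty]=p$. ∎

### The case $n\ge1$

Define a matrix by its columns:
$$g(w)=e^{wW}\big(e^{nw/2}v_+,\ e^{-nw/2}v_-\big).$$
The columns of $g(w_0)$ are the coefficients $v_\pm$ of $u(w_0+\cdot)$. By (5), $G_t^{-1}g(0)$ converges to an invertible upper triangular matrix. So (4) applies to $g(0)=(x,y)$. It also applies, with the columns exchanged, to $g(\Lambda)=(x',y')$. That is,
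$$\|y\|\le C\|x\|,\quad[x]\to p,\qquad\|x'\|\le C\|y'\|,\quad[y']\to p'.\tag{7}$$
At deep points the limit equation has solutions $e^{\pm nw/2}$, and the same reasoning gives
$$g(w_t)^{-1}f_t(w_t+w)\longrightarrow e^{nw}\quad\text{on }\mathbb C.\tag{8}$$
By the definition of $g$, there are numbers $a,b,\epsilon$, depending only on $t$, with
$$g(w)^{-1}Wg(w)=\begin{pmatrix}\epsilon&be^{-nw}\\ae^{-n(\Lambda-w)}&-\epsilon\end{pmatrix}.\tag{9}$$

**Lemma 5.** *For large $t$ we have $W\ne0$, that is, $\rho_t(m)\ne I$. Moreover $a,b,\epsilon=O(\|W\|)$, and the fixed point set of $\rho_t(m)$ converges to $\{p,p'\}$.*

*Proof.* If $W=0$, then $\|x'\|/\|y'\|=e^{nL}\|x\|/\|y\|$, contradicting (7). Next, (9) gives
$$\begin{aligned}Wx&=\epsilon x+ae^{-n\Lambda}y,&Wy&=bx-\epsilon y,\\Wy'&=-\epsilon y'+be^{-n\Lambda}x',\quad&Wx'&=ay'+\epsilon x'.\end{aligned}$$
By (7), the equations on the right give $|a|+|b|\le C(\|W\|+|\epsilon|)$. The first equation gives $|\epsilon|\le\|W\|+o(|a|)$. So $a,b,\epsilon=O(\|W\|)$.

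Pass to limits $W/\|W\|\to W_*$ and $\epsilon/\|W\|\to\epsilon_*$. The equations on the left say that $p,p'$ are eigenlines of $W_*$, with eigenvalues $\epsilon_*,-\epsilon_*$. If $\epsilon_*\ne0$, they are its two distinct eigenlines. If $\epsilon_*=0$, then $W_*$ is nilpotent and nonzero, and $p=p'$ is its only eigenline. The fixed points of $\rho_t(m)$ are the eigenlines of $W$, which converge to those of $W_*$. ∎

So $\mathcal A$ is the point $p$ if $p=p'$, and the geodesic from $p$ to $p'$ otherwise.

## 6. Pleated surfaces

We use the following standard description ([KP, §4]; see also [B2, §4.2]). A *round disc* at $z$ for a developing map $f$ is a holomorphic map $s$ from the unit disc to its domain such that $s(0)=z$ and $f\circ s$ is Möbius. Unless the universal cover is projectively $\mathbb C$ or $\mathbb{CP}^1$, there is a round disc maximizing $|s'(0)|$, unique up to rotation. For this disc,
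$$\Pi_f(z)=(f\circ s)(o),\qquad o=(0,0,1)\in\mathbb H^3.$$
For $f=e^{nw}$ on $\mathbb C$, the extremal disc at $0$ develops onto the right half-plane, so $\Pi_f(0)=o$.

**Lemma 6.**

1. *$G_t^{-1}\Pi_t\to\Pi_F$ locally uniformly on $H$.*
2. *If $n\ge1$ and $w_t$ is deep, then $g(w_t)^{-1}\Pi_t(w_t)\to o$.*
3. *$F(w)$ and $\Pi_F(w)$ tend to $\infty$ as $\operatorname{Re}w\to\infty$ with $\operatorname{Im}w$ bounded.*

*Proof.* For the first two assertions, take extremal discs $s_t$ of the normalized maps at convergent base points. Their images contain no large Euclidean disc about the base point. In the first case this is because they lie in $H$. In the second it follows from (8), since $e^{nw}$ is not injective. By Koebe's theorems, the $s_t$ form a normal family.

Every round disc of the limit map, slightly shrunk, is a limit of round discs of the approximating maps. So every limit of $s_t$ is an extremal round disc, and uniqueness gives convergence.

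For the third assertion, (3) shows that $F(w)\to\infty$ and that the spherical derivative of $F$ is $O((\operatorname{Re}w)^{-2})$. Schwarz's lemma gives $|s'(0)|\le2\operatorname{Re}w$. So the spherical derivative of $F\circ s$ at $0$ tends to zero. Hence $(F\circ s)(o)$ lies on a horosphere at $F(w)$ whose diameter in the ball model tends to zero. ∎

**Lemma 7.** *If $p=p'$, then $\Pi_t(w_t)\to p$ at deep points. If $p\ne p'$, the axes of $\rho_t(m)$ have unit-speed parametrizations $\gamma_t$ such that, for a suitable sign of $\mu$ and all deep points,*
$$\operatorname{dist}_{\mathbb H^3}\big(\Pi_t(w_t),\ \gamma_t(\operatorname{Re}[(n+2\mu)w_t])\big)\to0.$$

*Proof.* First let $n=0$. After a Möbius normalization, $f_t(w_t+\cdot)$ tends to the identity of $\mathbb C$. So the extremal discs at $w_t$ have $|s_t'(0)|\to\infty$. By Koebe's theorems, $s_t^{-1}(s_t+2\pi i)$ tends to the identity near $0$. For $A_t=f_t\circ s_t$, this says that $A_t^{-1}\rho_t(m)A_t\to I$. Thus every limit of $A_t/\|A_t\|$ has image $p$, and $A_t(o)\to p$.

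Now let $n\ge1$. By Lemma 6 we may replace $\Pi_t(w_t)$ by $g(o)$, where $g=g(w_t)$. By (9) and Lemma 5,
$$g^{-1}Wg/\|W\|\longrightarrow\operatorname{diag}(\epsilon_*,-\epsilon_*).\tag{10}$$
If $\epsilon_*=0$, every limit of $g/\|g\|$ has image $\ker W_*=p$, so $g(o)\to p$.

If $\epsilon_*\ne0$, then (10) shows that the distance from $g(o)$ to the axis tends to zero. Choose $\mu\sim\epsilon$ and a row vector $\ell\ne0$ with $\ell W=\mu\ell$. The Busemann function $g(o)\mapsto\log(\|\ell g\|^2/|\det g|)$ restricts to an arclength parameter on the axis. By (10), the second entry of $\ell g$ is negligible compared with the first, which is $e^{(\mu+n/2)w_t}\ell v_+$. Since $\det g(w)$ does not depend on $w$, the formula follows. ∎

## 7. Markings and the proof of Theorem 2

Only the choice of markings remains. Outside a fixed annulus $[0,1]\times\mathbb R/2\pi\mathbb Z$ about $m$, take homeomorphisms onto the complement of the neck whose lifts converge in the coordinates $w$ and $w'$. Arrange that their boundary values are $4+iy$ and $\Lambda-4+iy$. Extend them over the annulus by
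$$(x,y)\longmapsto\zeta_t(x)+iy,$$
where $\zeta_t$ is a path from $4$ to $\Lambda-4$ with strictly increasing real part. The lifts fit together $\pi_1S$-equivariantly, so this is a marking. In cases (a) and (c), Lemma 3 lets us make all choices continuously along the whole path.

By equivariance, it suffices to check convergence on fundamental domains of the cores and for $0\le y\le2\pi$. We use two elementary rules.

- Suppose curves $\varphi_t(s)$ in a metric space converge locally uniformly on a line or half-line, and the limit extends continuously to the infinite ends. Restrict them to $|s|\le R_t$, where $R_t\to\infty$ slowly enough, and parametrize them affinely in $\arctan s$. Then they converge uniformly to the extended limit.
- A piece on which the maps tend uniformly to a constant may be given a parameter interval that shrinks to a point.

We apply the first rule to horizontal segments, regarding $f_t(s+iy)$ or $\Pi_t(s+iy)$ as a curve in the space of continuous functions of $y\in[0,2\pi]$.

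**Pleated surfaces.** Let $\zeta_t$ consist of the horizontal segments $[4,R_t]$ and $[\Lambda-R_t,\Lambda-4]$, joined by a straight segment. By Lemma 6, on the left side $\Pi_t$ converges to $(\lim G_t)\Pi_F$, or to the constant $p$ if that side collapses. In either case the limit has value $p$ at the cusp. The right side is the same, with $p'$.

The joining segment is deep. If $p=p'$, then $\Pi_t\to p$ on it by Lemma 7, and we shrink its parameter annulus to $m$. If $p\ne p'$, Lemma 7 says that, up to $o(1)$, its image runs monotonically along the axis. The endpoints of this image tend to $p$ and $p'$. We give the segment the parameter annulus $N$, parametrized proportionally to Euclidean arclength along the axis in the ball model. This proves the assertions about $\Pi_t$ in (a), (b) and (c).

**Developing maps, $n=0$.** Use in addition the horizontal segments $j\Lambda/k+[-R_t,R_t]$ for $0<j<k$, and join consecutive horizontal segments by straight ones. By Lemma 4, $f_t\to p$ on the $k$ joining segments. Shrink their parameter annuli to $k$ circles, which form $M'$. Elsewhere the limit is a local homeomorphism, by Lemmas 3 and 4. This completes (a).

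**Developing maps, $n\ge1$.** Use the three-segment path, with $N$ as the parameter annulus of the joining segment. On a side that does not collapse, $f_t$ converges, and the limit equals $p$ (respectively $p'$) on the adjacent boundary line of $\tilde N$.

On a collapsing side, $f_t\to p$ away from $F^{-1}(\xi)$. This set has finitely many orbits by Lemma 2. Replacing $4$ by a larger constant, we may assume that they lie outside the neck. Take a small disc $\{|z|\le r\}$ about one point of each orbit. Use the singular value decomposition of $G_t$, and change the marking by homeomorphisms tending to the identity. Then $f_t$ has the form $K_t(s_tz)$ on the disc, where the rotations $K_t$ converge and $s_t\to+\infty$. Apply the first rule to the radius $s_t|z|$. This gives homeomorphisms of the disc, fixing its boundary, after which $f_t$ converges uniformly there. This completes (b), and Theorem 2 is proved. ∎

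## 8. The counterexample

This section proves Theorem 3. It is not used above.

**A building block.** On a genus-two surface $Y$, take a holomorphic 1-form $\omega$ with a double zero at $y$, and a holomorphic 1-form $\eta\notin\mathbb C\omega$. On the universal cover put $\Psi=\int_{\tilde y}e^{\int\eta}\omega$. This map has affine holonomy with nontrivial linear part. It is locally injective except over $y$, where it has degree three.

Its holonomy preserves no nonzero holomorphic vector field on $\mathbb{CP}^1$. Such a field would be a multiple of some $(z-z_0)\partial_z$, so $d\Psi/(\Psi-z_0)$ would descend to $Y$. Its poles would all have positive residue, so there are none. It would then be a multiple of $\omega$, forcing $\eta\in\mathbb C\omega$.

For small $c\ne0$, the map $F=c/\Psi$ equals $e^{3w}$ on $\operatorname{Re}w>-1$, where $e^{-w}$ is a coordinate at $y$. Its holonomy $\sigma_0$ is lower triangular.

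The product-of-commutators map is a submersion wherever the common centralizer is discrete [G]. So for small $B\in\mathfrak{sl}_2\mathbb C$ there are representations $\sigma_B$ of $\pi_1(Y\setminus y)$, holomorphic in $B$, with peripheral holonomy $e^{2\pi iB}$. Using a partition of unity, deform $F$ on $Y\setminus\{\operatorname{Re}w>1\}$ through $\sigma_B$-equivariant maps equal to $e^{wB}(e^{3w})$ on the collar $0\le\operatorname{Re}w\le1$. For small $B$ these are local diffeomorphisms. They define a continuous family of projective surfaces $Y_B$ with boundary.

**The path.** Fix a small $\alpha>0$, and let either $\beta=\alpha$ or $\beta=1/t$. Put
$$\Lambda=t+ie^{3t},\qquad r=e^{-3\Lambda/2}.$$
Since $\alpha\beta r\Lambda\to\infty$, the equation $\alpha\beta r\Lambda\sinh\delta=\pi i+\delta$ has a continuous solution $\delta\to0$ for large $t$. Put $\epsilon=-\alpha\beta r\cosh\delta$ and
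$$B=\begin{pmatrix}\epsilon&\beta^2\\-\alpha^2r^2&-\epsilon\end{pmatrix},\qquad B'=\begin{pmatrix}\epsilon&\alpha^2\\-\beta^2r^2&-\epsilon\end{pmatrix}.$$
The eigenvalues of $B$ are $\pm\mu$, where $\mu=\alpha\beta r\sinh\delta$, and $\mu\Lambda=\pi i+\delta$. Hence $e^{\Lambda B}=-(\cosh\delta)I-B/(\alpha\beta r)$, and
$$T:=e^{\Lambda B}\begin{pmatrix}1/r&0\\0&r\end{pmatrix}=\begin{pmatrix}0&-\beta/\alpha\\\alpha/\beta&-2r\cosh\delta\end{pmatrix}.$$

The map $f(w)=e^{wB}(e^{3w})$ is locally injective on $0\le\operatorname{Re}w\le t$, because there
$$3+2\epsilon+\beta^2e^{-3w}+\alpha^2e^{-3(\Lambda-w)}\neq0.$$
With $J(z)=1/z$ and $w'=\Lambda-w$, it satisfies $f=TJe^{w'B'}(e^{3w'})$. So we can glue $Y_B$ and $Y_{B'}$ along their collars to the two ends of this cylinder. Marking the cylinder by the segment $[0,\Lambda]$ gives a continuous path of marked structures in genus four. Both blocks converge and the cylinder's modulus diverges, so the path is pinched along the core loop $m$.

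**The holonomy converges.** On the two sides it is $\sigma_B$ and $TJ\sigma_{B'}(TJ)^{-1}$. Conjugate by $\Delta^{-1}$, where $\Delta=\operatorname{diag}(\beta/\alpha,\alpha/\beta)$. The right side converges, because $\Delta^{-1}T$ and $B'$ do.

For $\beta=\alpha$, the left side clearly converges. For $\beta=1/t$, conjugation multiplies the upper right entries of $\sigma_B$ by $\alpha^2/\beta^2$ and shrinks the lower left ones. The upper right entries are holomorphic in $B$ and vanish at $B=0$. Since $B/\beta^2$ converges, so does the left side.

The right limit component has a cusp with developing map $e^{3w'}+\alpha^2w'$. So $n=3$, and this cusp is not a horodisc quotient. Its holonomy fixes only $\infty$, so by Lemma 2 this side cannot collapse. Hence $\rho_\infty(m)$ is parabolic for every convergent lift. ∎

Both paths contradict [B, Proposition 10.6] and satisfy neither alternative of [B, Theorem 3]. For $\beta=1/t$, the left limit component has trivial peripheral holonomy, so its pleated surface cannot be $\rho_\infty$-equivariant. Thus [B, Theorem 10.5], the detailed form of [B, Theorem 2(i)], also needs an extra hypothesis, which Theorem 2(c) supplies.

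## References

- [B] S. Baba, *Neck-pinching of ℂP¹-structures in the PSL₂ℂ-character variety*, J. Topol. 18 (2025), e70010; arXiv:1907.00092.
- [B2] S. Baba, *On Thurston's parameterization of ℂP¹-structures*, arXiv:1904.00588.
- [Be] L. Bers, *Spaces of degenerating Riemann surfaces*, in Ann. of Math. Studies 79, 1974.
- [Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
- [D] D. Dumas, *Holonomy limits of complex projective structures*, Adv. Math. 315 (2017).
- [G] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).
- [K] M. Kapovich, *On monodromy of complex projective structures*, Invent. Math. 119 (1995).
- [KP] R. Kulkarni and U. Pinkall, *A canonical metric for Möbius structures and its applications*, Math. Z. 216 (1994).
- [LR] S. Lawton and D. Ramras, *Covering spaces of character varieties*, New York J. Math. 21 (2015).
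- [L] F. Luo, *Monodromy groups of projective structures on punctured surfaces*, Invent. Math. 111 (1993).
- [S] G. Schwarz, *The topology of algebraic quotients*, in Progr. Math. 80, Birkhäuser, 1989.
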